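\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\calF{\mathcal{F}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{Smooth, contact and symplectic manifolds\\ via finitely many local moves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that for every $n\geq 3$ the closed smooth $n$-manifolds with a tangential structure of finite type (an orientation, a spin structure, a framing, \dots) have a finite and entirely local ``objects/moves'' presentation. The objects are the triangulations with labels in a finite set in which all neighbourhoods of a fixed radius belong to a finite list. There are finitely many moves, each made of at most one bistellar move and a change of nearby labels. We prove the same for cooriented contact manifolds up to contactomorphism, and for symplectic manifolds with dyadic class up to symplectomorphism.
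\end{abstract}

\noindent
Pachner's theorem~\cite{Pa} identifies closed PL manifolds with triangulations modulo finitely many local moves. Much work has gone into finding similar descriptions for manifolds with more structure. In dimension $3$, Benedetti and Petronio~\cite{LNM} treated combings, framings and spin structures by means of branched spines. They later~\cite{BP} encoded spin structures on arbitrary triangulations, at the price of one global move, or of a simultaneous combination of local ones. Martelli~\cite{Ma} reduced the Kirby calculus to finitely many local moves, and Kegel, Stenhede and V\'ertesi~\cite{KSV} have recently found a complete set of moves for contact surgery diagrams of $3$-manifolds.

Less is known in higher dimensions. Budney~\cite{Bu} encodes spin structures on triangulations of any dimension. Following Cooper and Thurston~\cite{CT}, Cooper, Mavrakis and Patel~\cite{CMP} study the families of manifolds that can be specified by finitely many local triangulations. However, from dimension $7$ on a triangulation no longer determines a smooth structure, and we know of no previous finite local calculus for smooth manifolds, nor for contact or symplectic ones, in arbitrary dimension.

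In this paper we show that such calculi always exist. They are local in two senses:
\begin{itemize}
\item The objects are recognized locally: \emph{every} labelled triangulation that is locally allowed represents a manifold with the given structure;
\item Any two objects representing isomorphic manifolds are related by moves from a finite list, performed one at a time and through objects only.
\end{itemize}
The difficulty is to meet both requirements at once. A compactness argument gives finitely many local models, but to join two presentations one needs intermediate configurations involving new models. These in turn give new presentations to be joined, and the process need not stop. We avoid this regress by means of a refinement rule that is applied asynchronously, under the control of an integer level, and we then store the level in the triangulation itself.

Ours is an existence theorem: the lists come from compactness and we do not write them down. The triangulations have bounded valence, so they are not arbitrary. In these two respects the result does not supersede that of~\cite{BP} in dimension~$3$.

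Several ingredients have precedents. The rounding of charts is a local form of the finiteness arguments of Cheeger~\cite{Ch} and Cheeger--Kister~\cite{CK}, and the symplectic rescaling is that of Donaldson~\cite{Do}. Local clocks are the standard way to run a synchronous rule asynchronously, see Nehaniv~\cite{Ne}, and their topological inconsistencies are discussed in~\cite{CGW}. Section~\ref{levels:sec} uses the binary tiling of the hyperbolic plane, which has no finite quotient for reasons of counting (compare~\cite{BW}).

\section{Statements for triangulations}\label{stat:sec}

\subsection{Labelled complexes and local moves}
A \emph{labelled complex} is a finite connected simplicial complex whose simplices and oriented edges carry labels from a fixed finite set, with distinct labels on the edges issuing from any one vertex. Valences are then bounded, and an isomorphism of labelled complexes is determined by the image of one vertex. For triangulations of manifolds the vertex labels will always include \emph{names} that are distinct within each closed star, and these serve to tell the edges apart.

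A class of labelled complexes is \emph{local} if it consists of all those in which the ball of radius $R$ about each vertex belongs to a given list, for some $R$. The list is automatically finite. A \emph{move} is a pair $(P,P')$ of labelled complexes with a common subcomplex, the \emph{frame}. It applies to a complex containing a copy of $P$ that meets the closure of its complement in the frame only, and it replaces $P$ by $P'$.

A \emph{calculus} is a local class, whose members are called \emph{objects}, with a finite set of moves that preserve the class and include their inverses. It is \emph{bistellar} if the objects are closed combinatorial $n$-manifolds and each move alters the underlying triangulation by at most one bistellar move.

\subsection{The structures and the main result}
We fix $n\geq 3$ and one of the following kinds of closed connected smooth $n$-manifold $M$ with structure.
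\begin{itemize}
\item[(a)] Let $E$ be a vector bundle of rank $n$ over a CW complex with finite $(n+1)$-skeleton. The structure is a homotopy class of fibrewise isomorphisms $TM\to E$. This covers bare smooth manifolds, orientations, framings, and spin, pin, spin$^c$, string and almost complex structures.
\item[(b)] For odd $n$, the structure is a cooriented contact structure.
\item[(c)] For even $n$, the structure is a symplectic form $\omega$ with a class $\ell\in H^2\left(M;\Z[\frac12]\right)$ whose real image is $[\omega]$.
\end{itemize}
An \emph{isomorphism} is a diffeomorphism preserving the structure. Since a calculus has countably many objects, some restriction on $[\omega]$ is necessary in (c). Every symplectic form satisfies ours after an arbitrarily small perturbation.

\begin{thm}\label{main:thm}
In each of the cases \emph{(a), (b), (c)} there exist a bistellar calculus and a map $\Phi$ from its objects onto the isomorphism classes of manifolds with structure, such that:
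\begin{itemize}
\item $\Phi(K_0)=\Phi(K_1)$ if and only if $K_0$ and $K_1$ are related by the moves;
\item $K$ is PL homeomorphic to a smooth triangulation of $\Phi(K)$;
\item $\Phi(K)$ is glued from copies of a standard ball along maps in a fixed finite set. This atlas, and the structure, are read off locally from the labels of $K$ (in case \emph{(c)}, up to an overall power of $2$), and a move changes a bounded number of charts.
\end{itemize}
\end{thm}

A function of the objects is therefore an invariant of smooth, contact or symplectic manifolds precisely when it is unchanged by finitely many local moves. As an illustration, the classification in~\cite{KM} gives:

\begin{cor}
In the calculus for oriented smooth $7$-manifolds, the objects that triangulate the $7$-sphere form exactly $28$ classes under the moves.
\end{cor}

In Sections~\ref{charts:sec} and~\ref{moves:sec} we prove a version of the theorem for atlases whose charts carry an integer level. We pass to triangulations in Section~\ref{tria:sec} and dispose of the integers in Section~\ref{levels:sec}.

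\section{Manifolds from finitely many transition maps}\label{charts:sec}

\subsection{Models and gauges}
The model space $V$ is $\R^n$ in case (a), the Heisenberg group with its standard contact structure in case (b), and standard symplectic $\R^n$ in case (c). It has left translations $\tau_p$, dilations $\delta_t$, and a left-invariant homogeneous distance (Euclidean or Kor\'anyi). We write $B_r$ for the open ball of radius $r$ about $0$.

We let $G$ be, respectively, $\mathrm{GL}(n,\R)$, the group of automorphisms of $V$ that commute with dilations and preserve the coorientation, and the linear symplectic group. Its standard maximal compact subgroup is denoted by $G_0$, and an \emph{isometry} is an element of $G_0$ followed by a translation. A \emph{morphism} is an open embedding which is smooth, contact or symplectic, according to the case. A \emph{chart} is a morphism from some $B_r$ to a manifold. A morphism $f$ between open sets of $V$ has a differential $Df(x)\in G$, which in case (b) is determined by its action on the contact planes.

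In case (c) we add the following convention. Manifolds, including $V$, carry a Hermitian line bundle $L$ with a connection of curvature $-2\pi i\omega$. Morphisms and isometries come with a connection-preserving lift, and their $C^l$ norms include that of the lift. If $t^{-2}\in\Z$ and $\varphi$ is a chart of $(M,\omega,L)$, then $\varphi\delta_t$ is a chart of $(M,t^{-2}\omega,L^{\otimes t^{-2}})$. All our scales $t$ will be powers of $\frac12$.

We next define a right $G$-manifold $Y$ and a compact subset $\Theta\subset Y$. In case (a) we may assume that the base of $E$ is a closed manifold, by replacing it with the boundary of a regular neighbourhood of its $(n+1)$-skeleton in a large Euclidean space. Then $Y$ is the space of frames of $E$ and $\Theta$ is that of orthonormal frames. In cases (b) and (c), $Y=G_0\backslash G$ and $\Theta$ is the trivial coset. In all cases the action is proper, $\Theta G=Y$, and $y,ya\in\Theta$ implies $a\in G_0$. We give $Y$ an invariant Riemannian metric. By cocompactness, finite weighted sets of small enough diameter have a centre of mass~\cite{Ka}.

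A \emph{gauge} on $M$ is a continuous section of the associated bundle with fibre $Y$. In a chart it reads as a function to $Y$. In case (a) the homotopy classes of gauges are exactly the structures. In the other cases $Y$ is contractible, so gauges exist and are all homotopic.

A \emph{tagged chart} is a pair $(\varphi,y)$ with $y\in\Theta$. Its \emph{local gauge} is the one that reads as the constant $y$ in $\varphi$. To compare gauges at different scales we always undo the dilation, so $(\varphi\delta_t,y)$ at scale $t$ has the same local gauge as $(\varphi,y)$ at scale $1$.

\subsection{Rounding}
Fix a small $\eta>0$ and an integer $k$. A set of tagged charts defined on $B_{20}$ is \emph{compatible} if, whenever $\varphi(B_6)$ meets $\psi(B_6)$,
\begin{itemize}
\item $\varphi(B_6)\subset\psi(B_{20})$, and $\psi^{-1}\varphi|_{B_6}$ is $\eta$-close in $C^k$ to an isometry;
\item the two local gauges are $\eta$-close on $\varphi(B_6)$.
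\end{itemize}
We then call $\varphi$ and $\psi$ \emph{adjacent}. A compatible set is \emph{sparse} if the centre of a chart never lies in the image of $B_{1/2}$ under another one.

We take $\eta$ so small that the above maps change distances by less than $\frac1{100}$, and that centres of mass exist for sets of diameter $100\eta$. By packing there is $c_0$, independent of $k$, such that in a sparse set each chart is adjacent to fewer than $c_0$ others. Put $c=2c_0$ and $k=3c+5$. Finally we choose $\eta'\ll\eta$, as required in Proposition~\ref{scale:prop}, and from now on we take all tags in a fixed finite $\eta'$-dense subset of $\Theta$.

A \emph{raw family} is a finite compatible family with colours in $\{1,\dots,c\}$, where adjacent members have distinct colours. A \emph{net} on $M$ is a sparse raw family that uses only the first $c_0$ colours and whose images of $B_1$ cover $M$.

\begin{lemma}\label{ext:lem}
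Fix $\rho>0$. Let $C\subset B_{20}$ be compact and let $g$ be a morphism to $V$ from the Euclidean $\rho$-neighbourhood $U$ of $C$, sufficiently $C^2$-close to the inclusion. Then there is an automorphism $h$ of $V$, supported in $U$, that equals $g$ on $C$. For every $l$, and uniformly in $C$, it is bounded in $C^l$ if $g$ is bounded in $C^{l+2}$, and it tends to the identity in $C^l$ if $g$ tends to the inclusion in $C^{l+2}$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off function equal to $1$ within distance $\rho/3$ of $C$ and to $0$ beyond $2\rho/3$, with derivatives bounded in terms of $\rho$. In case (a) take $h=\mathrm{id}+\chi\cdot(g-\mathrm{id})$. In case (b) the graph of $g$ and of its conformal factor is a Legendrian submanifold of $V\times V\times\R$, $C^1$-close to the graph of the identity. By the Legendrian neighbourhood theorem~\cite{Ge} it is the $1$-jet of a function $u$, and we let $h$ correspond to $\chi u$. In case (c) the same construction applies equivariantly to the unit circle bundle. Equivalently, the lift of $g$ provides a small global generating function, which we cut off. The estimates follow from these formulas.
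\end{proof}

\begin{prop}\label{round:prop}
There is a rule, natural under isomorphisms, that replaces each chart $\varphi_v$ of a raw family by $\varphi_vh_v^{-1}|_{B_4}$, keeping tag and colour, so that:
\begin{enumerate}
\item The transition maps between the new charts lie in a fixed finite set;
\item $h_v$ is an automorphism of $V$ which is $\eta'$-close to the identity in $C^2$;
\item $h_v$ only depends on the charts within $c$ adjacency steps of $\varphi_v$;
\item If the original transition maps range in a $C^\infty$-bounded set, so do the $h_v$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat the colours in turn. Put $r_i=5-i/c$ and $k_i=k-3i$. Suppose that the charts of colour at most $i$ have been changed to $\varphi'_u=\varphi_uh_u^{-1}$, with $h_u$ close to the identity in $C^{k_i}$, and that the transition maps between their restrictions to $B_{r_i}$ lie in a finite set.

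Let $v$ have colour $i+1$ and let $u_1,\dots,u_p$ be the adjacent charts of lower colour. The number $p$ is bounded, by packing. Call \emph{configuration} of $v$ the family of morphisms $f_j=\varphi_v^{-1}\varphi'_{u_j}:B_{r_i}\to B_{20}$, and call \emph{type} the family of partial maps $f_j^{-1}f_l$. There are finitely many types, and the configurations are bounded in $C^{k_i}$. By the Arzel\`a--Ascoli theorem we can choose finitely many configurations such that every $(f_j)$ is as close as we wish in $C^{k_i-1}$ to a chosen $(\widetilde f_j)$ of the same type.

Since the types agree, the maps $\widetilde f_jf_j^{-1}$ glue to a morphism $g$ on $\bigcup f_j(B_{r_i})$, close to the inclusion in $C^{k_i-1}$. Its domain contains a neighbourhood of definite size of $C=\bigcup f_j(\overline B_{r_{i+1}})$. Let $h_v$ be given by Lemma~\ref{ext:lem}, all choices being made once for each configuration. Then $h_v$ is close to the identity in $C^{k_{i+1}}$, and $(\varphi'_v)^{-1}\varphi'_{u_j}=\widetilde f_j$ on $B_{r_{i+1}}$. Charts of equal colour are not adjacent, so the induction proceeds. All four properties follow from the construction.
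\end{proof}

We call the result the \emph{rounding} of the raw family. For a chart $\varphi$ on $B_4$ we call $\varphi(B_4)$ its \emph{domain} and $\varphi(B_2)$ its \emph{core}, and we say that two charts \emph{meet} if their domains do. A finite family $A$ of tagged and coloured charts on $B_4$ is \emph{rounded} if any two members that meet form a pair isomorphic to one occurring in some rounding. Such members have distinct colours, and their local gauges are $2\eta$-close.

Two neighbours of a chart having the same transition map with it meet each other, so they differ in colour. Hence only finitely many patterns occur around a chart of a rounded family. Fix a bump function supported in $B_3$ and positive on $\overline B_{5/2}$. Using it in each chart as a weight, the centre of mass of the local gauges defines a gauge $\gamma_A$ near the closed cores of $A$. Read in a chart of $A$, it is one of finitely many functions.

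\subsection{Rescaling}
Let $A$ be a finite family of charts on $B_4$ and let $\gamma$ be a gauge defined near their closed cores. We denote by $\calF(A,\gamma,t)$ the set of all tagged charts
$$(\varphi\,\tau_p\,a\,\delta_t,\ y),\qquad \varphi\in A,\quad p\in\overline B_2,\quad a\in G,$$
such that the value of $\gamma$ at the centre, read in $\varphi\tau_pa$, lies in $\Theta$ and is $\eta'$-close to $y$. If this set is compatible and the cores of $A$ cover $M$, then a maximal sparse subset can be coloured to give a net.

\begin{prop}\label{scale:prop}
There exist $t_0,\eps_0>0$ for which the following hold.
\begin{enumerate}
\item If $A$ is rounded and $t\leq t_0$, then $\calF(A,\gamma_A,t)$ is compatible.
\item Suppose in addition that the cores of $A$ cover $M$. If $A'$ is the rounding of a net in $\calF(A,\gamma_A,t)$ and $\eps\leq\eps_0$, then $\calF(A',\gamma_{A'},\eps)\cup\calF(A,\gamma_A,\eps t)$ is compatible.
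\end{enumerate}
Moreover:
\begin{enumerate}
\setcounter{enumi}{2}
\item For any finite family $A$ and any path $(\gamma_r)_{0\leq r\leq1}$ of gauges on $M$, the set $\calF(A,\gamma_r,t)\cup\calF(A,\gamma_{r'},t)$ is compatible when $t$ and $|r-r'|$ are small enough.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f$ range in a set of morphisms defined near $0$ that is $C^\infty$-bounded together with the inverses, and suppose that $f(0)$ is at distance $O(s)$ from $0$. We claim that, on any fixed ball and in every $C^l$ norm, $\delta_s^{-1}f\delta_s$ differs by $o(1)$ from $Df(0)$ followed by a translation, uniformly as $s\to0$.

After translating we may assume $f(0)=0$. In cases (a) and (c) the claim is Taylor's formula, a lift being determined by its map up to a constant phase. In case (b) write $f=(F,Z)$ in the coordinates $(x,z)$, where $\delta_s(x,z)=(sx,s^2z)$. Since $f$ is contact, $D_xZ(0)=0$. So $\delta_s^{-1}f\delta_s$ tends to a map $(x,z)\mapsto(Lx,\lambda z+Q(x))$, with $L$ linear and $Q$ quadratic. The limit is contact, which forces $L$ to be conformally symplectic with factor $\lambda$ and then $Q=0$. This proves the claim.

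In all three assertions, the transition map between two charts whose images of $B_6$ meet has the form $\delta_s^{-1}f\delta_s$. If $Df(0)$ takes a point of $\Theta$ close to $\Theta$, then by properness it is close to $G_0$.

In assertion 3 we have $s=t$, the maps $f$ are bounded because $A$ is finite, and the condition on $Df(0)$ follows from the uniform continuity of $\gamma_r$. The local gauges differ by at most $2\eta'+o(1)$. The same argument proves assertion 1, with uniform $t_0$ because there are finitely many patterns.

It also shows that the transition maps in $\calF(A,\gamma_A,t)$ are $C^\infty$-bounded independently of $A$ and of $t\leq t_0$. By Proposition~\ref{round:prop}, so are those between this set and $A'$. For small $t_0$ the local gauges of $A'$, hence also $\gamma_{A'}$, are $O(\eta')$-close to $\gamma_A$. The claim with $s=\eps$ now gives assertion 2, with an error that is the sum of $o(1)$ and of a term tending to $0$ with $\eta'$. The latter depends on the model only, and we choose $\eta'$ to make it smaller than $\eta/2$.
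\end{proof}

\subsection{The refinement rule}

\begin{prop}\label{refine:prop}
If $\eps\leq\min(t_0,\eps_0)$ is small enough, there is a natural rule assigning to each rounded family $A$ the rounding $\sigma(A)$ of a sparse raw family in $\calF(A,\gamma_A,\eps)$, such that:
\begin{enumerate}
\item The cores of $\sigma(A)$ cover the closed cores of $A$. If the cores of $A$ cover $M$, the raw family is a net;
\item A member of $\sigma(A)$ that meets the closed core of some $\varphi\in A$ lies in the domain of $\varphi$;
\item Whether a tagged and coloured chart $w$ belongs to $\sigma(A)$ only depends on the members of $A$ that meet $w$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a maximal $\eps/10$-separated subset $S$ of $\overline B_2$. For each $\varphi\in A$ and $p\in S$ define a \emph{candidate} $(\varphi\tau_pa\delta_\eps,y)\in\calF(A,\gamma_A,\eps)$, where $a$, close to the identity, and $y$ are fixed functions of the value of $\gamma_A$ at $p$ in the chart $\varphi$. Partition $S$ into classes in which points are at least $100\eps$ apart. The number of classes can be bounded independently of $\eps$.

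We examine the candidates in rounds, ordered by the colour of $\varphi$ and then by the class of $p$. Candidates in the same round are never adjacent. A candidate is selected if the selected family remains sparse, and it gets the least colour not yet used by an adjacent one. The images of $B_1$ under the selected charts cover the closed cores of $A$. We let $\sigma(A)$ be their rounding, and the first property follows.

The number of rounds does not depend on $\eps$. So the selection, the colour and the rounding of a candidate only depend on $\gamma_A$ and on the candidates within distance $O(\eps)$ of it. These are determined by the $\varphi\in A$ for which $\varphi(\overline B_3)$ comes within that distance. For small $\eps$ the domain of each such $\varphi$ contains the candidate. This gives the other two properties.
\end{proof}

We now fix $\eps$. Each member of $\sigma(A)$ lies in the domain of a chart of $A$ and is determined by a point of $S$ and the pattern around this chart. Hence, up to isomorphism, there are finitely many pairs formed by a member of some $A$ and a member of $\sigma(A)$ that meets it. We call them \emph{refinement pairs}. In such a pair the local gauges are $10\eta$-close.

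\section{Moves on atlases}\label{moves:sec}

\subsection{States and their modifications}

\begin{defn}\label{state:defn}
A \emph{state} on $M$ is a finite family $X$ of tagged and coloured charts on $B_4$, each having a \emph{level} in $\Z$ and each declared \emph{active} or not. Denoting by $X_h$ the charts of level $h$, we require that:
\begin{itemize}
\item[(S1)] The cores of the active charts cover $M$;
\item[(S2)] Each $X_h$ is rounded. Two charts of distinct levels that meet have levels $h$ and $h+1$ and form, in this order, a refinement pair;
\item[(S3)] A chart of level $h+1$ that meets an active chart of level $h$ belongs to $\sigma(X_h)$.
\end{itemize}
\end{defn}

Level $h$ stands for scale $\eps^h$. In case (a) the local gauges of a state are close on overlaps, so their centre of mass gives a structure on $M$. In case (c) the charts of level $h$ are charts for $\eps^{-2h}\omega$ and for a bundle $L_h$ on the union of their domains, with $L_{h+1}=L_h^{\otimes\eps^{-2}}$ on overlaps. For large $h$ the appropriate powers glue to a bundle $L_h$ on $M$, and we put $\ell=\eps^{2h}c_1(L_h)$. In all cases a state thus \emph{represents} a manifold with structure.

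We encode a state by a graph $\Gamma(X)$ with a vertex for each chart, labelled by tag, colour, activity and level modulo $3$. Two charts that meet are joined by an edge, labelled by the transition map, the difference of levels and the labels of its ends. There are finitely many labels, and distinct edges at a vertex have distinct labels.

Conversely, a graph with such labels comes from a state as soon as the level differences are those of an integer function and some local conditions hold. Indeed, that the transition maps define an equivalence relation on the disjoint union of the balls is a condition on paths of length two. The quotient is Hausdorff because each transition map has closed graph. Condition (S1) says that each domain is covered by cores of neighbouring active charts, and it implies compactness. Finally, (S3) is local by Proposition~\ref{refine:prop}.

This leads to the following variant of the notion of calculus. In a \emph{graded calculus} the labels of the local class include an integer $1$-cocycle $\kappa$, and an object is a pair $(K,H)$, with $H$ an integer function on the vertices such that $\delta H=\kappa$. In a move, $P$ and $P'$ carry such functions, which agree on the frame and are given up to a common additive constant.

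Let $b$ be a constant, large enough for the changes made in the next proof. We call \emph{modification} the passage between two states $X$ and $X'$ on the same smooth, contact or symplectic manifold (with the same $L_h$ for large $h$) such that:
\begin{itemize}
\item $X$ and $X'$ differ by at most $b$ charts, at mutual distance at most $b$ in the respective graphs;
\item Charts of $X\cup X'$ that meet have levels differing by at most $1$ and $10\eta$-close local gauges.
\end{itemize}
A modification preserves the structure. It takes place inside the union of the domains of a bounded part of $\Gamma(X)$, and can be transplanted to any other state containing a large enough neighbourhood of that part. So the modifications are the applications of finitely many moves, and the states form a graded calculus.

\subsection{Completeness of the modifications}

\begin{prop}\label{states:prop}
Every manifold with structure is represented by a state, and two states represent isomorphic manifolds if and only if, up to isomorphism, they are related by modifications.
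\end{prop}

\begin{proof}
For existence, take a finite family $A$ whose cores cover $M$ and a gauge $\gamma$, representing the structure in case (a). In case (c) use charts for $\eps^{-2h}\omega$ and for a bundle whose Chern class lifts $\eps^{-2h}\ell$, which exists for large $h$. In the other cases let $h=0$. For large $j$, the rounding of a net in $\calF(A,\gamma,\eps^j)$, with all charts active and of level $h+j$, is the desired state.

Call a state \emph{uniform} if all its charts are active and of the same level. We prove the remaining assertion in four steps.

\smallskip\noindent\textsc{Step 1}. \emph{Every state is related to a uniform one, and a uniform state $X$ of level $h$ is related to $\sigma(X)$ at level $h+1$.}

Let $h$ be the least level in a state $X$. Take $w\in\sigma(X_h)$ meeting the closed core of an active $v\in X_h$. Insert $w$ as an active chart of level $h+1$, or activate it if it is already there. We check that we still have a state.

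The chart $w$ lies in the domain of $v$. So every chart meeting $w$ meets $v$, and has level $h$ or $h+1$. Those of level $h$ form refinement pairs with $w$. Those of level $h+1$ belong to $\sigma(X_h)$ by (S3), so they form rounded pairs with $w$. This gives (S2). No chart of level $h+2$ meets $w$. Hence activating $w$ imposes no new condition, and by Proposition~\ref{refine:prop} its insertion does not affect which charts of $X_{h+2}$ belong to $\sigma(X_{h+1})$. This gives (S3).

Once all such $w$ are in place, their cores cover those of the active charts of level $h$. We can then deactivate the charts of level $h$ one by one, and afterwards delete them one by one. The least level has increased, while the greatest one has not, unless it was $h$. Iterating we reach a state with a single level, all of whose charts can be activated. Applied to a uniform state $X$, the procedure yields $\sigma(X)$.

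\smallskip\noindent\textsc{Step 2}. \emph{If the union of two nets $N$ and $N'$ is compatible, then their roundings, placed at the same level, are related.}

Let $N''$ be a copy of $N'$ with all colours increased by $c_0$. Adding or removing one chart at a time, we pass from $N$ to $N\sqcup N''$, then to $N''$, to $N''\sqcup N'$ and to $N'$. Each intermediate family is raw and its images of $B_1$ cover $M$, so its rounding is a uniform state. By Proposition~\ref{round:prop}, consecutive roundings differ by a modification.

\smallskip\noindent\textsc{Step 3}. \emph{For every $j\geq1$, a uniform state $X$ of level $h$ is related to the rounding of any net in $\calF(X,\gamma_X,\eps^j)$, at level $h+j$.}

For $j=1$ this follows from Steps 1 and 2. Suppose $X$ is related to such a rounding $X'$ for the exponent $j$. By Step 1 it is related to $\sigma(X')$, which is the rounding of a net in $\calF(X',\gamma_{X'},\eps)$. Assertion 2 of Proposition~\ref{scale:prop} and Step 2 give the statement for $j+1$.

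\smallskip\noindent\textsc{Step 4}. Let $X$ and $X'$ represent the same manifold $M$ with structure. By Step 1 we may assume that they are uniform and of the same level $h$, as large as we wish.

In case (c) the two bundles have the same Chern class over $\Z[\frac12]$, hence over $\Z$ once $h$ is large. After identifying them, the connections differ by a closed $1$-form. The time-one flow of the dual symplectic vector field, suitably normalized, changes the holonomy of every loop by the period of this form. Moving $X'$ by this flow, we may assume that the two bundles with connection coincide.

In all cases there is a path of gauges $\gamma_r$ from $\gamma_X$ to $\gamma_{X'}$. By assertion 3 of Proposition~\ref{scale:prop} there are $j$ and $0=r_0<\dots<r_m=1$ such that any two consecutive sets $\calF(X\cup X',\gamma_{r_i},\eps^j)$ have compatible union. Choose a net in each, the first one in $\calF(X,\gamma_X,\eps^j)$ and the last one in $\calF(X',\gamma_{X'},\eps^j)$. Their roundings at level $h+j$ are related by Step 2, and Step 3 concludes the proof.
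\end{proof}

\section{From atlases to triangulations}\label{tria:sec}

\subsection{Recoding}
We will use the next lemma several times. In it, ``locally determined'' means determined by the ball of a fixed radius about the vertex in question.

\begin{lemma}\label{recode:lem}
Suppose that a rule assigns to each member $\Gamma$ of a local class a labelled complex $F(\Gamma)$, covered by subcomplexes $F_v$ indexed by the vertices of $\Gamma$, each with a root vertex. Assume that:
\begin{itemize}
\item $F_v$, its root and its intersections with the other $F_u$ are locally determined, and $F_u$ meets $F_v$ only for $u$ at bounded distance from $v$;
\item Distinct vertices with the same root have distinct labels;
\item If $u$ and $v$ are equal or adjacent, $F_u\cup F_v$ has bounded diameter in $F(\Gamma)$.
\end{itemize}
Then, after adding locally determined labels, $F$ is a bijection onto a local class. It turns a (graded) calculus into one with the same equivalence classes.
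\end{lemma}

\begin{proof}
At the root of $F_v$ record the labelled star of $v$ and, for each neighbour $u$, a path of bounded length to the root of $F_u$, written as a word in the edge labels. Then $\Gamma$ is recovered from $F(\Gamma)$ by a local rule $\Psi$.

For any labelled complex $K$ the following conditions are local: every vertex is near a root; $\Psi(K)$ is defined and satisfies the local conditions of the class; the balls of a large fixed radius about corresponding roots of $F(\Psi(K))$ and $K$ are isomorphic. These isomorphisms are unique, and they agree on overlaps because they respect the recorded paths. So they glue to a covering $F(\Psi(K))\to K$. It is injective on roots, hence an isomorphism. This shows that the image of $F$ is a local class.

Finally, a move on $\Gamma$ changes a bounded part of $F(\Gamma)$. Both its applicability and its effect can be read from a bounded neighbourhood of that part, so it translates into finitely many moves.
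\end{proof}

We call a (graded) calculus \emph{piecewise linear} if its objects are closed combinatorial $n$-manifolds and in each move $P$ and $P'$ are PL homeomorphic relative to the frame. Lemma~\ref{recode:lem} applies in particular to barycentric subdivision. We name the barycentre of a simplex by the set of names of its vertices, and give it the least of their values of $H$.

\subsection{The triangulation of a state}
We use the relative form of Whitehead's theorem, see~\cite{Wh} and~\cite[\S10]{Mu}. A PL structure compatible with the smooth structure and given near a closed subset extends to the whole manifold. Two such structures that agree near a closed subset are related by a PL homeomorphism that is the identity near that subset.

\begin{prop}\label{tria:prop}
The graded calculus of states can be recoded as a piecewise linear graded calculus, in which a state on $M$ becomes a triangulation of $M$.
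\end{prop}

\begin{proof}
Call \emph{shade} of a chart its colour together with its level modulo $3$. Charts of equal shade do not meet. We build a compatible PL structure near the union of the closed cores, one shade at a time. In each chart of the current shade we extend the germ already defined, and keep the result near the closed core. The extension is chosen once for each germ, as read in the chart. In the end we have a PL structure on $M$ whose restriction to each domain is locally determined by $\Gamma(X)$.

For each chart $v$ choose, again as a function of the structure read in the chart, a connected compact polyhedral neighbourhood $Q_v$ of the closed core and a PL map $f_v$ to $\R^{2n+2}$ that is compactly supported in the domain and injective on $Q_v$. Summing the $f_v$ of each shade and taking the product over the shades, we get a locally injective PL map $f$ from $M$ to a fixed Euclidean space.

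Over all states, only finitely many polyhedra $f(Q_v)$ and $f(Q_u\cap Q_v)$ occur. Triangulate their union once and for all so that each is a subcomplex, and pull back under $f$. This gives a triangulation $K$ of $M$, and the values of $f$ on the vertices serve as names. Let $H(x)$ be the least level of a chart $v$ with $x\in Q_v$, and let $\kappa=\delta H$. Lemma~\ref{recode:lem} applies with $F_v=Q_v$, and $H$ determines the levels.

A modification changes the PL structure and the triangulation in a bounded region only. By Whitehead's theorem the two triangulations are PL homeomorphic relative to the complement of a slightly larger region.
\end{proof}

\subsection{Splitting the moves}
We call the triangulation, the names and the function $H$ the \emph{hard data} of an object. All other labels are \emph{soft}.

\begin{lemma}\label{split:lem}
Every piecewise linear (graded) calculus can be replaced by a bistellar one with the same equivalence classes and PL types, in which each move changes the hard data in the interior of one PL ball at most.
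\end{lemma}

\begin{proof}
Enlarge each move by an unchanged margin wider than twice the radius $R$ that defines the class. Pass to the third barycentric subdivision and to regular neighbourhoods. We may then assume that $P$ and $P'$ are connected full subcomplexes, and that they are $n$-manifolds, PL homeomorphic relative to their common boundary.

By Casali's relative version~\cite{Ca} of Pachner's theorem, two triangulations of a compact PL manifold that agree on the boundary are related by interior bistellar moves. So we can fix a sequence $P=P_0,\dots,P_m=P'$ in which each step is an interior bistellar move, or a change of the name or of the value of $H$ at one interior vertex. To keep the names distinct we first replace the interior ones by fresh names, and at the end we replace these by the names of $P'$. Each step is supported in a ball.

A \emph{lock} is a full copy of some $P_i$ in which the soft label of every simplex records the move, the index $i$ and the simplex itself. A new object is a triangulation with pairwise disjoint locks that becomes an old object when each lock is replaced by its $P_0$. This is a local condition. The new moves lock a copy of $P$, advance a lock from $P_i$ to $P_{i+1}$, or unlock $P_m$ as $P'$, and we include their inverses. Fullness ensures that we always have simplicial complexes, and the margins ensure that old moves at disjoint places do not interfere. Replacing the locks by their $P_0$ gives the bijection of classes.
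\end{proof}

\section{Removing the levels}\label{levels:sec}

We now have a graded calculus presenting our manifolds. We cannot simply forget $H$, because the local class may contain triangulations on which $\kappa$ is not exact. These have no least level, so Step 1 of Proposition~\ref{states:prop} does not apply to them. We therefore attach to the triangulation a certificate of exactness.

We start from the calculus given by Proposition~\ref{tria:prop} and Lemma~\ref{split:lem}, and we subdivide twice more. The ball $\beta$ supporting a move then lies in the interior of a larger ball, which is a subcomplex having at most $b'$ simplices before and after the move, for a fixed $b'$.

\subsection{Memories}
Let $K$ belong to the local class, with $\kappa$ not assumed to be exact. For a vertex $v$ and an edge $e$, let $D_v$ and $D_e$ be the stars of their barycentres in the second barycentric subdivision. These are the $0$-handles and $1$-handles associated to $K$. Using the names, choose an $(n-1)$-disc $\Delta_v\subset\partial D_v$ that misses all the $D_e$ and is a simplex of a fixed further subdivision. A \emph{memory} on $K$ consists of the following data.
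\begin{itemize}
\item For each vertex $v$, a \emph{column} of $a_v\geq0$ blocks $D_v\times[j,j+1]$, $0\leq j<a_v$, all bearing the same sign. A non-empty column has \emph{value} $h_v=a_v-1$ if the sign is $+$, and $h_v=-a_v$ if it is $-$.
\item For each edge $e=uv$, a \emph{wall} of $a_e\leq\min(a_u,a_v)$ blocks $D_e\times[j,j+1]$, $0\leq j<a_e$.
\item For each $v$ and each $j<a_v$, a \emph{row}, which is an initial segment of a sequence of $2^j$ blocks $\Delta_v\times C_{j,i}$, $0\leq i<2^j$. Here the $C_{j,i}$ are the pentagons of a sector of the binary tiling: $C_{j,i}$ lies to the left of $C_{j,i+1}$, and below $C_{j+1,2i}$ and $C_{j+1,2i+1}$. The left side of $C_{j,0}$ is identified with $[j,j+1]$, which attaches the row to the column.
\item In each wall and each row, a final segment of \emph{ticked} blocks, possibly empty. The wall or row is \emph{sealed} if its first block is ticked.
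\item A family of pairwise disjoint \emph{holes}, which are subcomplexes of $K$ that are PL $n$-balls with at most $b'$ simplices.
\end{itemize}
We impose these conditions:
\begin{itemize}
\item[(M1)] A row has ticks only if it has all its $2^j$ blocks, and all the rows of a column except the top one are sealed;
\item[(M2)] The wall over $e=uv$ has ticks only if $a_e=\min(a_u,a_v)$ and $h_v-h_u=\kappa(uv)$;
\item[(M3)] Every edge that is not interior to a hole has a sealed wall.
\end{itemize}

We encode $K$ with its memory by the incidence graph of simplices and blocks. Each block is labelled by its named factor $D_v$, $D_e$ or $\Delta_v$, its sign or tick, and its indices modulo a large even number. A wall block also records $\kappa(e)$, and a row block records whether $i=2^j-1$.

\begin{lemma}\label{memory:lem}
These graphs form a local class.
\end{lemma}

\begin{proof}
The incidences and the consistency of neighbouring labels are local conditions, and so are (M1) and (M3). Condition (M2) is checked at the top of the wall: since $\kappa$ is bounded, the tops of both columns are at bounded distance, and if the signs differ so is $K$.

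We must show that in a finite graph satisfying these conditions everything is attached to a triangulation as described, namely that no row or column closes up into a cycle. If a row were a cycle, the blocks below it would contain a cycle of at most half the length, so there could be no shortest one. Hence every row starts at a column. If a column were a cycle, all its rows would be sealed, and each would be twice as long as the one below, which is absurd. So every column starts at a vertex of $K$, and every wall, being attached to columns along its whole height, starts at an edge.
\end{proof}

This lemma is the only purpose of the rows.

The moves on triangulations with memory are the following, each allowed whenever the result is again a memory:
\begin{itemize}
\item Add or remove one block, one tick or one hole;
\item Perform a move of the graded calculus, provided that its ball $\beta$, if there is one, lies in the interior of a hole and all the columns over $\beta$ are empty.
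\end{itemize}
A move of the second kind does not affect the labels of any block, so all these moves are of bounded size.

\begin{prop}\label{memory:prop}
The equivalence classes of triangulations with memory correspond bijectively to those of the graded calculus.
\end{prop}

\begin{proof}
Let $K^-$ be $K$ minus the interiors of the holes. By (M2) and (M3), on $K^-$ the cocycle $\kappa$ is the coboundary of $v\mapsto h_v$. Since $K^-$ is connected and $H^1(K;\Z)\to H^1(K^-;\Z)$ is injective, this function extends uniquely to $H$ on $K$ with $\delta H=\kappa$. So a memory defines an object $(K,H)$. Moves of the first kind do not change it, and those of the second kind change it by a move of the graded calculus.

Conversely, each $(K,H)$ has a \emph{standard} memory, with values $H$, empty top rows, all walls sealed and no holes. Any memory defining $(K,H)$ is related to the standard one. In each hole we untick and remove the interior walls. We then remove the interior columns from the top down, unticking and removing each row before its column block. Next we rebuild the columns with the values of $H$, build and seal the walls, and remove the hole. Finally we erase all top rows.

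To perform a move of the graded calculus on a standard memory, we add a hole containing $\beta$ in its interior, clear the interior as above, perform the move, and rebuild.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
Given $K$ with a memory, attach all the blocks to $|K|\times[-1,0]$, first the columns, then the walls and the rows, each in its natural order. Every block is an $(n+1)$-ball attached along an $n$-disc of the boundary. So the result is a PL manifold whose upper boundary $\widehat K$ is PL homeomorphic to $|K|$. We triangulate $\widehat K$ by barycentric subdivision of its product cells, and we name the vertices using the names of $K$ and the labels of the blocks.

Lemma~\ref{recode:lem} applies to the passage from the graph of Lemma~\ref{memory:lem} to $\widehat K$. Only its last hypothesis needs a comment. The lateral boundary of a wall block or of a row block is the product of $S^{n-2}$ with a $2$-cell. The exposed lateral boundary of a column block is the product of an interval with $S^{n-1}$ minus disjoint discs. Since $n\geq3$, these sets are connected, those of incident blocks touch, and the handles over the $1$-skeleton do not locally separate $|K|$. So the required diameters are bounded.

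Adding or removing a block replaces an $n$-disc of $\widehat K$ by another one with the same boundary. A move of the second kind retriangulates at most a ball. The remaining moves only change labels. We thus have a piecewise linear calculus, which is no longer graded, and a last application of Lemma~\ref{split:lem} makes it bistellar.

From an object of this calculus we recover a state by undoing the locks and the recodings, and we let $\Phi$ be the manifold it represents. The graph of the state is recovered by a local rule. The common additive constant in the levels is given by the columns, and only matters for the scale of $\omega$ and $\ell$ in case (c). Each move induces at most one modification of the state, and all steps preserve the PL type. Propositions~\ref{states:prop}, \ref{tria:prop} and~\ref{memory:prop} and Lemma~\ref{split:lem} show that $\Phi$ is onto and that its fibres are the equivalence classes.
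\end{proof}

\begin{rem}
A local class is closed under finite coverings, and all our decoding rules commute with them. So $\Phi$ takes a connected finite cover of an object to the corresponding cover of the manifold, with the lifted structure.
\end{rem}

\end{document}
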